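# Non-singlet coefficient functions for charged-current deep-inelastic scattering: large-$n_f$ even–odd differences at four loops and to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\nu+\bar\nu$ and $\nu-\bar\nu$ coefficient functions for $F_2$, $F_L$ and $F_3$ differ from the second order in $\alpha_s$, and the differences are known to the third order. We calculate their leading large-$n_f$ terms, $\alpha_s^{n+2}n_f^{\,n}$, in the $\overline{\rm MS}$ scheme for every $n$ and all Bjorken-$x$. The result is exact and consists of convergent two-fold integrals of elementary functions. It provides the $n_f^2$ parts of the three four-loop differences, and thereby those of the four-loop $\nu-\bar\nu$ coefficient functions for $F_2$ and $F_L$. The large-$x$ limits and all $x^0\ln^kx$ terms of these fourth-order differences are evaluated in closed form.

## 1 Introduction

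Differences of neutrino and antineutrino structure functions probe the valence and flavour content of the nucleon, and they enter the Paschos–Wolfenstein relation [1]. Their coefficient functions cannot be taken over from photon exchange. Davies, Moch, Vermaseren and Vogt [2] obtained them at three loops, following the fixed-moment results of Refs. [3,4]; see also Ref. [5].

At four loops the non-singlet splitting functions are known [6,7]. For the $\nu+\bar\nu$ coefficient functions there are low Mellin moments [8] and, for $F_2$ and $F_L$, the exact $n_f^2$ terms [9]. The small-$x$ resummation of Ref. [10] covers the $x^0$ logarithms of the even-moment quantities only. The all-order results with one chain of quark loops [11,12] do not distinguish even from odd moments. We know of no calculation of the $x$-dependence of the even–odd differences beyond three loops.

Here we derive their highest power of $n_f$ at all orders. This requires two chains of different virtualities; two chains of equal virtuality were treated for the singlet case in Ref. [13]. Our subtraction adapts the standard one-chain procedure [14], including the evaluation of anomalous dimensions at the $d$-dimensional fixed point [11].

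## 2 Notation and partonic cross sections

We set $\mu_R=\mu_F=Q$ and $a_s=\alpha_s/4\pi$. As in Ref. [2],
$$\delta C_{2,L}=C_{2,L}^{\nu+\bar\nu}-C_{2,L}^{\nu-\bar\nu},\qquad \delta C_3=C_3^{\nu-\bar\nu}-C_3^{\nu+\bar\nu},\qquad \delta C_a=\sum_{k\ge2}a_s^k\,\delta c_a^{(k)},\tag{2.1}$$
where both $W$ bosons couple to the open quark line. Our abbreviations are
$$y=1-x,\quad L=\ln\frac1x,\quad L_1=\ln y,\quad \bar z=1-z,\quad \kappa=C_F\Big(C_F-\frac{C_A}2\Big),\quad b=\frac23n_f .$$

**Diagrams.** The even- and odd-moment functions are the sum and the difference of the coefficient functions for a $W^+$ scattering off a $d$ and off a $\bar d$. Hence $\delta C_a$ is twice the latter. A $\bar d$ can emit a $W^+$ but cannot absorb one. Its line therefore visits the $W$ vertex beyond the cut first, and crosses the cut at least three times.

Shrinking every closed quark loop to a point turns a diagram of order $a_s^kn_f^m$ into a graph with $k-m$ loops. Both sides of the cut are connected, so $k-m\ge2$. If anything besides three segments of the open line is cut, this graph stays connected after their removal, and $k-m\ge3$.

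The terms with $k-m=2$ are thus given by the interference of the two tree amplitudes for
$$W^+(q)+\bar d(p)\to\bar d(k_1)+\bar d(k_2)+u(k_3),$$
with a chain of quark loops in each gluon propagator.

**Kinematics.** Let $\nu=2p\cdot q=Q^2/x$ and $z_i=p\cdot k_i/p\cdot q$, so that $z_1+z_2+z_3=1$. The gluon virtualities are $z_1\nu$ and $z_2\nu$. The chains can therefore be left out of all other integrations, which is what makes the problem solvable.

We write the transverse momentum of $k_i$ as a complex number $z_iv_i$. For cyclic $(ijk)$ define the Jacobi variables
$$\alpha_i=\sqrt{\frac{z_i}{\bar z_iy\nu}}\;v_i,\qquad \beta_i=\sqrt{\frac{z_jz_k}{\bar z_iy\nu}}\;(v_k-v_j),\qquad |\alpha_i|^2+|\beta_i|^2=1 .$$
The pairs $i$ and $j$ are related by a real rotation with $\cos\theta_{ij}=-\sqrt{c_{ij}}$, where
$$c_{ij}=\frac{z_iz_j}{\bar z_i\bar z_j},\qquad s_{ij}=1-c_{ij}=\frac{z_k}{\bar z_i\bar z_j}.\tag{2.2}$$
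The quark propagators are $-(q-k_i)^2=\bar z_i\nu D_i$ with $D_i=1-y|\beta_i|^2$. The phase space is $y\nu\,dz_1dz_2/(128\pi^3)$ times the uniform average $\langle\cdots\rangle$ over the sphere $|\alpha|^2+|\beta|^2=1$.

**Amplitudes.** For a polarization vector $|A\rangle|B]$, the Fierz identity reduces the two graphs with gluon momentum $p-k_1$ to
$$\frac{2}{z_1\nu^2}\left\{\frac{\langle12\rangle\langle A|q-k_3|p][B3]}{\bar z_3D_3}-\frac{[p3]\langle A2\rangle\langle1|q-k_2|B]}{\bar z_2D_2}\right\}.$$
Here both brackets are $2\times2$ determinants and $\langle i|k|j]=\langle ik\rangle[jk]$. We take $|i\rangle=\sqrt{z_i}\,(1,v_i)$, $|i]=|i\rangle^*$, $|p\rangle=\sqrt\nu\,(0,1)$ and $q={\rm diag}(1,-Q^2)$.

The polarizations $h=+,-,0$ are $\sqrt2\,(1,0)\otimes(0,1)$, $\sqrt2\,(0,1)\otimes(1,0)$ and $2xp/Q$. Up to overall signs they give $\sqrt{8/\nu}\,M_1^h/z_1$ with
$$\begin{aligned}
M_1^+&=yz_3\Big(\frac{\alpha_3\beta_3}{D_3}-\frac{\alpha_2\beta_2}{D_2}\Big),\qquad
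M_1^0=\sqrt{2xyz_3\bar z_3}\,\Big(\frac{\beta_3}{D_3}+\sqrt{c_{23}}\,\frac{\beta_2}{D_2}\Big),\\
M_1^-&=y\bar z_3\Big(\frac{\alpha_3^*\beta_3}{D_3}-c_{23}\frac{\alpha_2^*\beta_2}{D_2}\Big)+\frac{\sqrt{z_1z_2z_3}}{\bar z_2}.
\end{aligned}\tag{2.3}$$
The exchanged amplitude $M_2^h$ follows from $z_1\leftrightarrow z_2$, $\alpha_2\to\alpha_1$, $\beta_2\to-\beta_1$, $\beta_3\to-\beta_3$.

We normalize the Born cross section to $\delta(1-x)$. Including colour, Fermi statistics and the factor two found above,
$$\delta\sigma_h=-8y\,\kappa\,a_s^2\int\frac{dz_1dz_2}{z_1z_2}\,{\rm Re}\,\langle M_1^hM_2^{h*}\rangle .\tag{2.4}$$
The combinations for $F_2$, $F_3$ and $F_L$ are $\sigma_++\sigma_-+2\sigma_0$, $\sigma_+-\sigma_-$ and $2\sigma_0$.

**Angular averages.** The numbers $n_i=2|\beta_i|^2-1$ are projections of a uniformly distributed unit three-vector on axes at angles $2\theta_{ij}$. With $s=s_{ij}$, $c=c_{ij}$ and one Feynman parameter,
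$$\Big\langle\frac1{D_i}\Big\rangle=\frac Ly,\qquad\Big\langle\frac{D_j}{D_i}\Big\rangle=1-2s+s(1+x)\frac Ly,\qquad\Big\langle\frac1{D_iD_j}\Big\rangle=\frac{\chi(s)}x .$$
Here and below
$$\begin{gathered}
\sinh^2\frac\eta2=\frac{sy^2}{4x},\qquad\chi(s)=\frac{\eta}{\sinh\eta},\qquad\varphi(s)=\eta\coth\eta,\\
\lambda(s)=\Big(y-\frac{sy^2}2\Big)\frac{\chi(s)}{x}-L,\qquad\gamma(s)=(1+x)\frac Ly-\varphi(s)-s\chi(s).
\end{gathered}\tag{2.5}$$
The numerators in Eq. (2.4) are polynomials in $n_i,n_j$. Dividing them by $D_iD_j$ and averaging, as indicated by the arrows, gives
$$\begin{aligned}
\cos\theta_{ij}\,{\rm Re}\,\beta_i\beta_j^*&=\tfrac14(2c+n_i+n_j)&&\to\ \lambda/y^2,\\
{\rm Re}\,\alpha_i\beta_i\alpha_j^*\beta_j^*&=\tfrac14(2c-1-n_in_j)&&\to\ [(1+x)L/y-1-\varphi]/y^2,\\
c\,{\rm Re}\,\alpha_i^*\beta_i\alpha_j\beta_j^*&=\tfrac14c(1+n_in_j)-\tfrac18(n_i+n_j)^2&&\to\ (\gamma-c)/y^2 .
\end{aligned}$$
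We also use $\langle\alpha_i^*\beta_i/D_i\rangle=0$ and $\bar z_3^2(1-c_{13}-c_{23})+z_3^2c_{12}=c_{12}$. Then $\delta\sigma_\pm$ and $2\delta\sigma_0$ equal $\kappa a_s^2\int dz_1dz_2\,K_{\pm,L}/(z_1z_2)$ with
$$\begin{aligned}
K_+&=8y\,z_3^2\,\{\varphi(s_{13})+\varphi(s_{23})-\varphi(s_{12})-1\},\\
K_-&=8y\,\{\bar z_3^2[\gamma(0)-\gamma(s_{13})-\gamma(s_{23})]+z_3^2\gamma(s_{12})-(1+z_3)c_{12}\},\\
K_L&=32x\,z_3\,\{\bar z_3[\lambda(0)-\lambda(s_{13})-\lambda(s_{23})]-z_3\lambda(s_{12})\}.
\end{aligned}\tag{2.6}$$

Since $\varphi(0)=1$ and $\lambda(1)=\gamma(1)=0$, all three kernels vanish linearly at $z_1=0$ and at $z_2=0$. The only divergence is the collinear one of $K_+$, at $\bar z_3\to0$ with $w=z_1/\bar z_3$ fixed. There $K_+$ tends to
$$K_0(w)=8y\,\{\varphi(w)+\varphi(\bar w)-\varphi(1)-1\}.\tag{2.7}$$
At fixed $0<x<1$ and for $z_1\le z_2$, the kernels $K_L$, $K_-$ and $K_+-K_0$ are $O(z_1z_2/\bar z_2\bar z_3)$. Their integrals hence converge absolutely, also with any powers of $\ln z_1$ and $\ln z_2$.

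## 3 The $\nu-\bar\nu$ non-singlet coefficient functions

Let
$$\ell(z)=\ln\frac zx-\frac53,\qquad\Lambda_n(z_1,z_2)=\sum_{j=0}^n\ell(z_1)^j\,\ell(z_2)^{n-j}.$$

**Result.** For all $n\ge0$ and $0<x<1$, the highest power of $n_f$ in $\delta c_a^{(n+2)}$ is given by
$$\boxed{\ \delta c_2^{(n+2)}=\kappa b^n\big(T_+^{(n)}+T_-^{(n)}+T_L^{(n)}\big),\quad\delta c_3^{(n+2)}=\kappa b^n\big(T_+^{(n)}-T_-^{(n)}\big),\quad\delta c_L^{(n+2)}=\kappa b^nT_L^{(n)}\ }\tag{3.1}$$
with integrals over the triangle $z_1,z_2,z_3>0$,
$$\begin{aligned}
T_{-,L}^{(n)}&=\int\frac{dz_1dz_2}{z_1z_2}\,\Lambda_n\,K_{-,L},\\
T_+^{(n)}&=\int\frac{dz_1dz_2}{z_1z_2}\,\Lambda_n\,[K_+-K_0(w)]+\frac1{n+2}\left\{\int_0^1\frac{dw}{w\bar w}\,\Lambda_{n+1}(w,\bar w)K_0(w)-p_{n+1}(x)\right\}.
\end{aligned}\tag{3.2}$$
The subtraction terms $p_m$ are generated by
$$p(\epsilon)=\sum_mp_m\epsilon^m=8\,\mathcal N\int_0^yd\xi_1\,(\xi_1\xi_2)^{-\epsilon}J,\qquad\mathcal N=\left[\frac{\Gamma(4-2\epsilon)}{6\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma(2-\epsilon)^2}\right]^2 .\tag{3.3}$$
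Here $\xi_2=y-\xi_1$, and with $\Delta=x+\xi_1\xi_2$ and $U=\epsilon+(1+x)^2/\Delta$,
$$J=\Big[(1-\epsilon)^2U-\frac{2x}\Delta\Big]R-(1-\epsilon)\Big[U+\frac{4x}\Delta-\frac{2x(1+x)^2}{\Delta^2}\Big],\qquad R=\int_0^1\frac{dv\,v^{-\epsilon}\,\xi_1\xi_2}{x+v\,\xi_1\xi_2}.\tag{3.4}$$
The cases $n=0,1$ are the two- and three-loop terms of Refs. [2,4]. The case $n=2$ is the complete $n_f^2$ contribution at four loops. The rest of this section derives these formulae.

**The chains.** In $d=4-2\epsilon$ dimensions, summing the quark loops in a gluon line of virtuality $\tau$ replaces $a_s(Q^2/\tau)^\epsilon$ by $\bar a(\tau)/E$, where
$$\frac1{\bar a(\tau)}=\frac b\epsilon+\Big(\frac1{a_s}-\frac b\epsilon\Big)\frac{(\tau/Q^2)^\epsilon}E,\qquad E=6e^{\gamma_E\epsilon}\,\frac{\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)}.$$
This coupling satisfies
$$\frac{d\bar a}{d\ln\tau}=\bar a\,(b\bar a-\epsilon),\qquad\bar a(w\tau)=\frac{\bar a(\tau)}{w^\epsilon+b\,\bar a(\tau)(1-w^\epsilon)/\epsilon}.\tag{3.5}$$
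At $\epsilon=0$ one has $\bar a(z\nu)=a_s/(1-a_sb\,\ell(z))$, and hence
$$\bar a(z_1\nu)\,\bar a(z_2\nu)=a_s^2\sum_n(a_sb)^n\Lambda_n .$$
This yields $T_-$ and $T_L$. It also yields the contribution to $T_+$ from $\bar z_3>\delta$, where $\delta$ is a cut that we finally take to zero.

**The collinear region.** For $\bar z_3<\delta$ the $d$-dimensional cross section factorizes, up to terms that vanish with $\delta$, into the Born term and a triple-collinear splitting function. This factor is common to $F_2$ and $F_3$, so no $\gamma_5$ prescription enters.

Let $\tau=\bar z_3\nu$. Let $\xi_{1,2}$ be the fractions of $p$ carried by $k_{1,2}$, and $\vartheta$ their relative azimuth. Then
$$D_1=1-\xi_2,\qquad D_2=1-\xi_1,\qquad D_3=wD_1+\bar wD_2+2\sqrt{w\bar w\xi_1\xi_2}\,\cos\vartheta .$$

We take the identical-quark function $\hat P^{\rm(id)}$ from Eqs. (19) and (31) of Catani and Grazzini [15]. We cross it by replacing their invariants $(s_{12},s_{13},s_{123},s_{23})$ by $\tau(-w,-\bar w,-D_3,1-D_3)$, and their momentum fractions by $(1,-\xi_1,-\xi_2)/x$. For $H=xw\bar w\hat P^{\rm(id)}/(2\kappa D_3^2)$ this gives
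$$\begin{aligned}
H&=-(1-\epsilon)\,x\,\frac{1-D_3+\epsilon w\bar w}{D_3^2}+\frac{wV_1+\bar wV_2}{2D_3}+V,\\
V_2&=\frac{1+x^2}{D_1}-2x+\frac{2x}{D_2}-\epsilon\Big(\frac{D_2^2}{D_1}+y+\frac{2x}{D_2}\Big)-\epsilon^2D_2,\qquad V_1=V_2\big|_{1\leftrightarrow2},\\
V&=-\frac{1+x^2}{2D_1D_2}+\frac\epsilon2\Big(1+\epsilon+\frac{D_1}{D_2}+\frac{D_2}{D_1}\Big).
\end{aligned}\tag{3.6}$$
The function $H$ vanishes at $w=0,1$ for all $\epsilon$. At $\epsilon=0$ it equals the collinear limit of $-{\rm Re}\,M_1^+M_2^{+*}$.

Each emitted parton contributes a factor $e^{\gamma_E\epsilon}(Q^2/k_\perp^2)^\epsilon/\Gamma(1-\epsilon)$ to the measure, with $k_{i\perp}^2=\xi_iz_i\nu$. The region therefore gives $\int_0^{\delta\nu}(d\tau/\tau)\,F(\bar a(\tau),\epsilon)$, where
$$F(\bar a,\epsilon)=8\kappa\,\mathcal N\int_0^yd\xi_1\,(\xi_1\xi_2)^{-\epsilon}\int_0^1\frac{dw}{w\bar w}\,\bar a(w\tau)\,\bar a(\bar w\tau)\,\langle H\rangle_\vartheta .\tag{3.7}$$
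The average carries the normalized weight $\sin^{-2\epsilon}\vartheta$. By Eq. (3.5), $F$ is a double power series in $\bar a$ and $\epsilon$ that starts at $\bar a^2$.

**Mass factorization.** Let $a_\delta=\bar a(\delta\nu)$, and change the integration variable from $\tau$ to $\bar a$. The collinear contribution becomes
$$\int_0^{a_\delta}d\bar a\,\frac{F(\bar a,\epsilon)-F(\bar a,b\bar a)}{\bar a(b\bar a-\epsilon)}+\int_{a_s}^{a_\delta}d\bar a\,\frac{F(\bar a,b\bar a)}{\bar a(b\bar a-\epsilon)}+\int_0^{a_s}d\bar a\,\frac{F(\bar a,b\bar a)}{\bar a(b\bar a-\epsilon)} .$$
In the first term the denominator divides the numerator. The second term is an integral over a finite range of $\ln\tau$. Both are thus finite for $\epsilon\to0$, order by order in $a_s$.

The third term consists of pure poles. Products of counterterms with higher-order coefficient functions have $k-m\ge3$, so it is the entire $\overline{\rm MS}$ counterterm. In particular $P_{\rm ns}^+-P_{\rm ns}^-=F(a_s,ba_s)$ at this accuracy.

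We remove this term, set $\epsilon=0$ and add the region $\bar z_3>\delta$, in which we subtract and add back $K_0$. The cut drops out, and
$$\delta\sigma_+=\kappa\int\frac{dz_1dz_2}{z_1z_2}\,\bar a(z_1\nu)\bar a(z_2\nu)\,[K_+-K_0]+\int_0^{\bar a(\nu)}\frac{d\bar a}{b\bar a^2}F(\bar a,0)-\int_0^{a_s}\frac{d\bar a}{b\bar a^2}F(\bar a,b\bar a).\tag{3.8}$$

The $\bar a$-integral in the middle term is
$$\int_0^{\bar a(\nu)}\frac{d\bar a}{b\,(1-b\bar a\ln w)(1-b\bar a\ln\bar w)}=\frac1{b^2}\sum_{m\ge1}\frac{(a_sb)^m}m\,\Lambda_{m-1}(w,\bar w).$$
In the last term $\epsilon=b\bar a$, so Eq. (3.5) gives $\bar a(w\tau)=\bar a$. Hence $F(\bar a,b\bar a)=\kappa\bar a^2p(b\bar a)$, with $J=\int dw\,\langle H\rangle_\vartheta/(w\bar w)$ in Eq. (3.3). The terms of order $a_s/b$ cancel between the two integrals, and the others give Eq. (3.2).

**The function $J$.** Put $e^{2t}=wD_1/(\bar wD_2)$, so that $dw/(w\bar w)=2dt$. With $\Delta=D_1D_2$ and $c=\xi_1\xi_2/\Delta$, define
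$$X=\frac{wD_1}{D_3}=\frac{e^t}{2(\cosh t+\sqrt c\,\cos\vartheta)},\qquad X'=\frac{\bar wD_2}{D_3}=X\big|_{t\to-t}.$$
Then $H$ is quadratic in $X,X'$. Its constant term is $V$, and its quadratic part is
$$-(1-\epsilon)\,x\,\big[X^2/D_1^2+X'^2/D_2^2+(2+\epsilon)XX'/\Delta\big].$$
The linear terms are fixed by $H=0$ at $w=0,1$.

Expanding in $c$ with $\langle\cos^{2m}\vartheta\rangle=(\frac12)_m/(1-\epsilon)_m$, and denoting the step function by $\Theta$, one finds
$$\int dt\,\langle X-\Theta(t)\rangle=\frac R2,\qquad\int dt\,\langle XX'\rangle=\frac f2,\qquad\int dt\,\langle X^2-\Theta(t)\rangle=\frac{f+R-2}2 .$$
Here
$$R=\sum_{m\ge1}\frac{(m-1)!\,c^m}{(1-\epsilon)_m},\qquad f=1+c\,\frac{dR}{dc}=(1+\epsilon R)\frac\Delta x ,$$
and this series is the integral $R$ of Eq. (3.4). Therefore
$$J=-(1-\epsilon)\,x\,\big[(D_1^{-2}+D_2^{-2})(f-2)+(2+\epsilon)f/\Delta\big]-2VR .$$
Inserting $D_1+D_2=1+x$ gives Eq. (3.4), which completes the derivation.

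## 4 Discussion

**Large $x$.** For $y\to0$, Eqs. (2.6) and (3.4) reduce to
$$K_L\simeq16y^2z_3c_{12},\qquad K_-\simeq-8yz_3c_{12},\qquad K_+,K_0=O(y^3),\qquad J=-\epsilon(1-\epsilon)+O(y^2).$$
With $[\epsilon^n]$ denoting the coefficient of $\epsilon^n$, it follows that
$$T_L^{(n)}\simeq16y^2\omega_n,\qquad T_-^{(n)}\simeq-8y\,\omega_n,\qquad T_+^{(n)}\simeq\frac{8y}{n+2}\,[\epsilon^n]\,(1-\epsilon)\,\mathcal N\,B(1-\epsilon,1-\epsilon)\,y^{-2\epsilon},\tag{4.1}$$
where $\omega_n=\int dz_1dz_2\,\Lambda_n\,z_3/(\bar z_1\bar z_2)$ at $x=1$. At leading $n_f$, the suppression by two powers of $1-x$ noted in Refs. [2,4] thus persists to all orders, up to logarithms.

The integrals of $z_3/(\bar z_1\bar z_2)$ with the weights $1$, $\ln z_1$, $\ln^2z_1$ and $\ln z_1\ln z_2$ are $2-\zeta_2$, $2\zeta_3-3$, $8-6\zeta_4$ and $6-2\zeta_2-\frac74\zeta_4$. Hence
$$\omega_0=2-\zeta_2,\qquad\omega_1=-\tfrac{38}3+\tfrac{10}3\zeta_2+4\zeta_3,\qquad\omega_2=\tfrac{206}3-\tfrac{31}3\zeta_2-20\zeta_3-\tfrac{55}4\zeta_4 .$$
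The four-loop limits, with the upper sign for $F_2$, are
$$\begin{aligned}
\delta c_{2,3}^{(4)}\big|_{n_f^2}&\simeq\tfrac49\,\kappa\,y\,\big\{4L_1^2+\tfrac{28}3L_1+\tfrac{14}9-2\zeta_2\mp8\omega_2\big\},\\
\delta c_L^{(4)}\big|_{n_f^2}&\simeq\tfrac{64}9\,\kappa\,y^2\,\omega_2 .
\end{aligned}\tag{4.2}$$

**Small $x$.** Define $f_h(u_1,u_2)=\int dz_1dz_2\,z_1^{u_1-1}z_2^{u_2-1}K_h$ for $h=+,-,L$, and let $u=u_1+u_2$. Since $\Lambda_n=(n+1)\int_0^1d\rho\,[\rho\,\ell(z_1)+\bar\rho\,\ell(z_2)]^n$, Eq. (3.2) is equivalent to
$$T_h^{(n)}=(n+1)!\;[u^n]\;e^{(L-5/3)u}\int_0^1d\rho\,f_h(u\rho,u\bar\rho)-\delta_{h+}\frac{p_{n+1}}{n+2}.\tag{4.3}$$
For $h=+$ this is a Laurent expansion, and the $K_0$ part of $f_+$ supplies the $\Lambda_{n+1}$ term.

As functions of $v=sy^2/x$, the Mellin transforms $\int dv\,v^{k-1}$ of $\chi$ and $\varphi-1$ are $G(k)/k$ and $(1-k)G(k)/k^2$, with
$$G(k)=\frac{\Gamma(1+k)\Gamma(1-k)^3}{\Gamma(2-2k)} .$$
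Insert the inverse transforms and shift the contour. Up to terms $O(xL^j)$, only the poles at $k=0$ and $k=u_{1,2}$ contribute.

The first pole amounts to $\chi\to0$ and $\varphi\to L+\ln s$ at fixed $s>0$. The others come from $z_1\sim x$, where $s_{23}=z_1/(z_2\bar z_2)$, and from its mirror region. All remaining integrals are Beta functions or their derivatives:
$$\begin{aligned}
\frac{f_L}{32}&\simeq\frac{g\,u}{u_1u_2(1+u)(2+u)}-\sum_{i=1,2}\frac{x^{u_i}G(u_i)}{u_i}\,B(1+u,2+u_i),\\
\frac{f_+}8&\simeq\frac{g\,[2\mathcal L-3u/(u_1u_2)]}{u(1+u)(2+u)}+\sum_{i=1,2}\frac{x^{u_i}\bar u_iG(u_i)}{u_i^2}\,B(u,3+u_i),\\
\frac{f_-}8&\simeq g\left[\frac{\mathcal L}{2+u}+\frac{(1-u)\Sigma}{(1+u)u_1u_2}-\frac{(2+u)(3+u)}{(1+u)^2(1+u_1)(1+u_2)}\right]+\sum_{i=1,2}\frac{x^{u_i}\bar u_iG(u_i)}{u_i^2}\,B(2+u,1+u_i).
\end{aligned}\tag{4.4}$$
With $S(u)=\psi(1+u)+\gamma_E$, the abbreviations are
$$g=\frac{\Gamma(1+u_1)\Gamma(1+u_2)}{\Gamma(1+u)},\qquad\Sigma=S(u_1)+S(u_2)-S(u),$$
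$$\mathcal L=\frac u{u_1u_2}\Big(L-1+\Sigma+\frac1{1+u}+\frac1{2+u}\Big)-\frac1{u_1^2}-\frac1{u_2^2}.$$

In Eq. (3.3), $R\to-1/\epsilon+\Gamma(\epsilon)\Gamma(1-\epsilon)(\xi_1\xi_2/x)^\epsilon$ at fixed $\xi_i$. Adding the two ranges $\xi_i\sim x$ yields
$$p(\epsilon)\simeq\frac{8\mathcal N(1-\epsilon)}{\epsilon^2}\Big\{(2-4\epsilon-\epsilon^2)B(1-\epsilon,1-\epsilon)+\frac{\pi\epsilon\,x^{-\epsilon}}{\sin\pi\epsilon}\big[2\epsilon(1-\epsilon)(L+S(\epsilon))-2+5\epsilon^2-\epsilon^3\big]\Big\}.\tag{4.5}$$

Equations (4.3)–(4.5) generate all $x^0L^k$ terms at every order. At three loops they give
$$\begin{aligned}
T_+^{(1)}\simeq{}&\tfrac{46}9L^4-\tfrac{1124}{27}L^3+\big(\tfrac{2770}{27}-\tfrac{40}3\zeta_2\big)L^2-\big(\tfrac{170}{27}-\tfrac{760}9\zeta_2-\tfrac{176}3\zeta_3\big)L\\&+\tfrac{6151}{27}-\tfrac{5180}{27}\zeta_2-\tfrac{800}3\zeta_3-152\zeta_4,\\
T_-^{(1)}\simeq{}&\tfrac{20}3L^3-\tfrac{34}3L^2-\big(\tfrac{346}3+8\zeta_2-32\zeta_3\big)L+269+\tfrac{116}3\zeta_2-\tfrac{256}3\zeta_3-48\zeta_4,\\
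T_L^{(1)}\simeq{}&48L^2-\tfrac{752}3L+120+32\zeta_2 .
\end{aligned}\tag{4.6}$$
The new four-loop terms, to be multiplied by $\frac49\kappa n_f^2$ in Eq. (3.1), are
$$\begin{aligned}
T_+^{(2)}\simeq{}&5L^5-\tfrac{1087}{18}L^4+\big(\tfrac{7349}{27}-\tfrac{38}3\zeta_2\big)L^3-\big(\tfrac{11950}{27}-\tfrac{322}3\zeta_2-74\zeta_3\big)L^2\\&+\big(\tfrac{710}{27}-\tfrac{3322}9\zeta_2-512\zeta_3-300\zeta_4\big)L\\&-\tfrac{47794}{27}+\tfrac{25448}{27}\zeta_2+1132\zeta_3+\tfrac{3890}3\zeta_4+508\zeta_5-52\zeta_2\zeta_3,\\
T_-^{(2)}\simeq{}&\tfrac{26}3L^4-36L^3-\big(\tfrac{452}3+12\zeta_2-48\zeta_3\big)L^2+\big(\tfrac{3586}3+52\zeta_2-272\zeta_3-144\zeta_4\big)L\\&-1708-\tfrac{542}3\zeta_2+\tfrac{1288}3\zeta_3+296\zeta_4+176\zeta_5-16\zeta_2\zeta_3,\\
T_L^{(2)}\simeq{}&\tfrac{176}3L^3-504L^2+\tfrac{3944}3L-140-160\zeta_2-64\zeta_3 .
\end{aligned}\tag{4.7}$$

**Checks.** No known coefficient function was used as input, so the lower orders test the calculation.

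- For $n=0$, Eqs. (4.1) and (4.3) reproduce every coefficient of the exact two-loop end-point limits, Eqs. (2.7) and (2.8) of Ref. [4].
- The integral $p_0$ is the known two-loop difference $P^+_{\rm ns}-P^-_{\rm ns}$, divided by $\kappa$, for all $x$.
- The $\zeta$-free small-$x$ part of $p_2/8$ is $\frac14L^4-\frac{35}9L^3+\frac{299}{18}L^2-\frac{302}9L+\frac{277}9$. This part and the large-$x$ limit of $p_2$ agree with the four-loop result in Eq. (3.4) of Ref. [6].
- In QCD, Eq. (4.6) gives the leading term $-\frac{184}{243}n_fL^4$. This equals the difference $\frac{728}{243}-\frac{304}{81}$ of the exact even-moment ($F_2$) and odd-moment ($F_3$) coefficients in Ref. [2].

The three-loop $n_f$ coefficients also agree with the parametrizations of Ref. [2], whose nominal accuracy is about 0.1%:

| | $\delta c_2^{(3)}(10^{-6})$ | $\delta c_3^{(3)}(10^{-6})$ | $\delta c_L^{(3)}(10^{-6})$ | $\delta c_L^{(3)}/y^2$ at $x\to1$ |
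|---|---|---|---|---|
| Eqs. (4.1), (4.6) | $-16930$ | $-11808$ | $-869.8$ | $5.630$ |
| Ref. [2] | $-16931$ | $-11811$ | $-870.1$ | $5.639$ |

**Scope.** Subtracting Eq. (3.1) with $n=2$ from the results of Ref. [9] gives the exact $n_f^2$ parts of the four-loop $\nu-\bar\nu$ coefficient functions for $F_2$ and $F_L$. For $F_3$ only the difference is fixed. The $n_f^3$ terms are the same for $\nu+\bar\nu$ and $\nu-\bar\nu$.

The $n_f^0$ and $n_f^1$ parts of $\delta c_a^{(4)}$ remain unknown, and the leading power of $n_f$ need not dominate numerically. We have not reduced Eq. (3.2) to harmonic polylogarithms. Nor have we evaluated its second moments, which enter the fourth-order correction to the Paschos–Wolfenstein relation.
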